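# A short proof of Coron's theorem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi, Shioji and Squassina proved that the critical Dirichlet problem for the fractional Laplacian has a positive solution in a domain with a small hole. We give a short proof that uses no blow-up analysis, no half-space Liouville theorem, no classification of entire solutions and no regularity theory. We penalize the Sobolev quotient by a function of the $L^2$ norm. This produces a nonzero solution of $(-\Delta)^su+\mu u=\lambda u^{(N+2s)/(N-2s)}$ with $\mu\ge0$, which is concentrated in a small ball if $\mu>0$. Comparing $u$ with its Kelvin transforms rules out that case.

## 1. Introduction

Let $N\ge2$, $0<s<1$, $p=\frac{2N}{N-2s}$ and $q=p-1$. We consider
$$
(-\Delta)^su=u^{q}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}
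$$

**Theorem.** *There is $\Lambda=\Lambda(N,s)$ with the following property. Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^1$ boundary such that*
$$
\{R_1\le|x-x_0|\le R_2\}\subset\Omega,\qquad \{|x-x_0|\le R_1\}\not\subset\overline\Omega
$$
*for some $x_0\in\mathbb R^N$ and $R_2>R_1>0$. If $R_2/R_1\ge\Lambda$, then* (P) *has a weak solution.*

### Previous results

For $s=1$ this is the theorem of Coron [5], extended by Bahri and Coron [2]. For $0<s<1$ and smooth $\Omega$ it is the main theorem of Secchi, Shioji and Squassina [14]. The spectral fractional Laplacian, a different operator, is treated in [1].

The proof in [14] has two long parts. The first estimates the energy of truncations of the explicit Sobolev extremals. The second proves the Palais–Smale condition in an energy window by blow-up. It needs an energy bound for sign-changing solutions, a local boundedness theorem, a Liouville theorem in the half-space, and the energy of positive entire solutions, which comes from their classification [4].

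Palatucci and Pisante [12] later derived the blow-up description quickly from the profile decomposition theorem. Mosconi, Shioji and Squassina [11, §2] combined it with a Moser iteration, the half-space theorem of [7] and the classification [4] to recover the Palais–Smale condition. This is the shortest route I know in the literature. Recent work on related nonlocal problems, such as [9], also rests on global compactness.

### What is new

The contribution is the proof. It removes both long parts of [14] and uses none of the results just listed. We never prove a Palais–Smale condition, and we do not need to know that the Sobolev constant is attained. Instead, a penalization gives almost critical points whose $L^2$ norms are bounded below, so their weak limit is automatically nonzero. One explicit gradient step replaces the deformation flow and Ekeland's principle.

The only outside results used are Brouwer's theorem and the three basic facts (F1)–(F3) below. As a by-product, a $C^1$ boundary suffices.

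The individual tools are classical:

- The disc of test functions and the barycenter come from Coron [5].
- Nonexistence by moving spheres comes from Reichel and Zou [13] and, for $(-\Delta)^s$, from Fall and Weth [7]. Proposition 3 is a localized form of their results for star-shaped domains. We use smallness of an integral as in [4, 16], and the kernel inequality for antisymmetric functions as in [10].
- Lemma 4 uses the IMS localization formula; see [8].
- Varying the strength of the penalty is in the spirit of Struwe's monotonicity trick [15].

## 2. Setting

Write $|u|_r$ for the norm of $L^r(\mathbb R^N)$, $u_\pm=\max(\pm u,0)$, and $k(x,y)=|x-y|^{-N-2s}$. Put
$$
\langle u,v\rangle=\iint (u(x)-u(y))(v(x)-v(y))\,k(x,y)\,dx\,dy,\qquad \|u\|^2=\langle u,u\rangle,
$$
$$
H=\{u\in L^p(\mathbb R^N):\|u\|<\infty\},\qquad X=\{u\in H: u=0\text{ a.e. outside }\Omega\}.
$$
We use the following standard facts.

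- **(F1)** $H$ is a Hilbert space, $C_c^\infty(\mathbb R^N\setminus\{0\})$ is dense in it, and $S:=\inf_{u\in H\setminus\{0\}}\|u\|^2/|u|_p^2>0$. See [3], [6] and, for the removal of the origin, [7, §2].
- **(F2)** The embedding $X\subset L^2(\Omega)$ is compact [6, Theorem 7.1].
- **(F3)** For $\rho>0$, the Kelvin transform
$$K_\rho u(x)=(\rho/|x|)^{N-2s}\,u(x^*),\qquad x^*=\rho^2x/|x|^2,$$
is an isometry of $H$ [7, Lemma 2.2]. Since $K_\rho^2=\mathrm{Id}$, it is self-adjoint.

Directly from the definition, $\|u_\pm\|\le\|u\|$, compactly supported Lipschitz functions belong to $H$, and
$$
\langle v,w\rangle=-2\iint v(x)w(y)\,k(x,y)\,dx\,dy\le0\qquad\text{if } v,w\ge0,\ vw=0. \tag{1}
$$

We shall study the equation
$$
\langle u,\varphi\rangle+\mu\int u\varphi=\lambda\int u_+^q\varphi\qquad\text{for all }\varphi\in X. \tag{2}
$$
Up to a positive constant, $\langle\cdot,\cdot\rangle$ is the bilinear form of $(-\Delta)^s$. So if $u\in X$ is positive a.e. in $\Omega$ and solves (2) with $\mu=0$ and $\lambda>0$, a multiple of $u$ is a weak solution of (P).

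Fix $\eta\in(0,\frac13)$ and then $\varepsilon\in(0,S/5]$, depending only on $N$ and $s$, such that
$$
2q\,\eta^{2s/N}<1,\qquad (S+2\varepsilon)(1-\eta)^{2s/N}\le S. \tag{3}
$$
Note that $2s/N=1-2/p$. Finally, let
$$
M=\{u\in X:|u_+|_p=1\},\qquad \Sigma=\{u\in M:\|u\|^2<S+\varepsilon\}.
$$

## 3. No concentrated solutions when $\mu>0$

Call an open ball $B(y,r)$ *admissible* if, for every $\rho\in(0,r]$, the inversion in $\partial B(y,\rho)$ maps $\Omega\setminus\overline{B(y,\rho)}$ into $\Omega$.

**Lemma 1.** *Every point of $\overline\Omega$ lies in admissible balls of arbitrarily small radius.*

*Proof.* Balls contained in $\Omega$ are admissible, so consider a boundary point. Choose coordinates in which this point is $0$ and, near $0$, $\Omega=\{x_N>\psi(x')\}$, where $\psi(0)=0$ and $\psi$ is $\frac1{16}$-Lipschitz. For small $t>0$ put $y=te_N$. We show that $B(y,2t)$, which contains $0$, is admissible.

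Let $\rho\le2t$, let $x\in\Omega$ with $|x-y|>\rho$, and let $\xi$ be the image of $x$. If $|x-y|>8t$, then $\xi\in B(y,t/2)\subset\Omega$. Otherwise $|x'|\le 8t$. Writing $\xi=(1-\theta)y+\theta x$ with $0<\theta<1$, we get
$$
\xi_N-\psi(\xi')>(1-\theta)t+\theta\psi(x')-\psi(\theta x')\ge(1-\theta)\big(t-|x'|/8\big)\ge0 .
$$
So $\xi\in\Omega$. ∎

**Lemma 2.** *Let $u\in H$, $w=u-K_\rho u$ and $a=w_+\mathbf 1_{\{|x|>\rho\}}$. Then $a\in H$ and $\|a\|^2\le\langle w,a\rangle$.*

*Proof.* Write $K=K_\rho$. First let $u\in C_c^\infty(\mathbb R^N\setminus\{0\})$. Since $w=0$ on $\{|x|=\rho\}$, both $a$ and $b=w_-\mathbf 1_{\{|x|>\rho\}}$ are Lipschitz with compact support. Since $Kw=-w$,
$$w=a-Ka+(Kb-b).$$
By (1), $\langle Ka,a\rangle\le0$. By (1) and the substitution $y\mapsto y^*$, whose Jacobian is $(\rho/|y|)^{2N}$,
$$
\langle Kb-b,a\rangle=2\iint a(x)b(y)\Big[|x-y|^{-N-2s}-\Big(\tfrac{|y|}{\rho}|x-y^*|\Big)^{-N-2s}\Big]dx\,dy .
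$$
This is nonnegative, because for $|x|,|y|>\rho$
$$
\tfrac{|y|^2}{\rho^2}|x-y^*|^2-|x-y|^2=\rho^{-2}(|x|^2-\rho^2)(|y|^2-\rho^2)>0 .
$$
Hence $\langle w,a\rangle\ge\|a\|^2$.

For general $u$, take $u_n\in C_c^\infty(\mathbb R^N\setminus\{0\})$ with $u_n\to u$ in $H$. The corresponding functions satisfy $w_n\to w$ in $H$, $a_n\to a$ in $L^p$, and $\|a_n\|\le\|w_n\|$. So $a_n\rightharpoonup a$ in $H$, and the inequality passes to the limit. ∎

**Proposition 3.** *Let $0\le u\in X$ solve (2) with $\mu>0$ and $0<\lambda\le2S$. If $\int_{\mathbb R^N\setminus B}u^p\le\eta$ for some admissible ball $B$, then $u=0$.*

*Proof.* Translate so that $B=B(0,r)$. For $0<\rho\le r$ put
$$
u_\rho=K_\rho u,\qquad a_\rho=(u-u_\rho)_+\mathbf 1_{\{|x|>\rho\}},\qquad \omega_\rho=(\rho/|x|)^{4s}.
$$
Since $0\le a_\rho\le u$, Lemma 2 gives $a_\rho\in X$. By admissibility, also $K_\rho a_\rho\in X$. We use Lemma 2, test (2) with $a_\rho-K_\rho a_\rho$, and substitute $x\mapsto x^*$ in the integrals containing $K_\rho a_\rho$:
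$$
\begin{aligned}
S|a_\rho|_p^2\le\langle u,\,a_\rho-K_\rho a_\rho\rangle
&=\int\big[\lambda(u^q-u_\rho^q)-\mu(u-\omega_\rho u_\rho)\big]a_\rho\\
&\le\int\big[\lambda q\,u^{p-2}a_\rho-\mu(1-\omega_\rho)u\big]a_\rho .
\end{aligned}
$$
The last step holds because $0\le u_\rho<u$ wherever $a_\rho>0$. The last integrand is positive only on
$$
A_\rho=\{x:\ |x|>\rho,\ \ \lambda q\,u^{p-2}a_\rho>\mu(1-\omega_\rho)u\},
$$
where it is at most $2Sq\,u^{p-2}a_\rho^2$. Hölder's inequality gives
$$|a_\rho|_p^2\le2q\Big(\int_{A_\rho}u^p\Big)^{2s/N}|a_\rho|_p^2 .$$
Therefore, by (3),
$$
\int_{A_\rho}u^p\le\eta\quad\Longrightarrow\quad a_\rho=0. \tag{4}
$$

Let $Z=\{\rho\in(0,r]:a_\rho=0\}$. By (4) and the hypothesis, $r\in Z$. Since $u_\rho(x)=\rho^{2s-N}(K_1u)(x/\rho^2)$, the map $\rho\mapsto a_\rho$ is continuous into $L^p$. So $Z$ is closed in $(0,r]$.

The set $Z$ is also open in $(0,r]$. Otherwise there are $\rho_n\notin Z$ with $\rho_n\to\rho\in Z$, and we may assume $a_{\rho_n}\to0$ a.e. At almost every $x$ with $|x|>\rho$ and $u(x)>0$, the left side of the inequality defining $A_{\rho_n}$ tends to $0$. The right side has a positive limit, because $\mu>0$. Thus $u^p\mathbf 1_{A_{\rho_n}}\to0$ a.e. By dominated convergence and (4), $\rho_n\in Z$ for large $n$, a contradiction.

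Hence $Z=(0,r]$, and for every $\rho\in(0,r]$
$$
\int_{|x|>\rho}u^p\le\int_{|x|>\rho}u_\rho^p=\int_{|x|<\rho}u^p .
$$
Letting $\rho\to0$ gives $u=0$. ∎

## 4. Two lemmas on functions of low energy

**Lemma 4.** *Let the open balls $B_1,\dots,B_m$ cover $\overline\Omega$. There is $\delta>0$ such that every $u\in\Sigma$ with $|u|_2^2\le2\delta$ satisfies $\int_{B_j}u_+^p\ge1-\eta$ for some $j$.*

*Proof.* Choose $\chi_j\in C_c^\infty(B_j)$ with $\sum_j\chi_j^2=1$ on $\Omega$. Expanding the squares, for $u\in X$ we have
$$
\sum_j\|\chi_ju\|^2=\|u\|^2+\iint u(x)u(y)\sum_j(\chi_j(x)-\chi_j(y))^2\,k(x,y)\,dx\,dy\le\|u\|^2+C|u|_2^2 .
$$
Here we used $2u(x)u(y)\le u(x)^2+u(y)^2$ and the integrability of $\min(1,|z|^2)|z|^{-N-2s}$.

Take $\delta=\varepsilon/(2C)$. For $u$ as in the statement, put $\alpha=\max_j\int_{B_j}u_+^p$. By the Hölder and Sobolev inequalities,
$$
1=\sum_j\int(\chi_ju)^2u_+^{p-2}\le\alpha^{2s/N}\sum_j|\chi_ju|_p^2\le\alpha^{2s/N}\,\frac{S+2\varepsilon}{S}.
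$$
By (3), $\alpha\ge1-\eta$. ∎

Let $D=\{z\in\mathbb R^N:|z|\le3\}$.

**Lemma 5.** *There is $r_0=r_0(N,s)\in(0,\frac12)$ with the following property. If $\{r_0\le|x|\le4\}\subset\Omega$, then for every $\delta>0$ there is a continuous map $\gamma_0:D\to\Sigma$ such that, for $z\in\partial D$, the function $\gamma_0(z)$ is supported in $B(z,1)$ and $|\gamma_0(z)|_2^2\le\delta$.*

*Proof.* By (F1) there is $\Phi\in C_c^\infty(\mathbb R^N)$ with $|\Phi|_p=1$ and $\|\Phi\|^2<S+\varepsilon$. Taking the absolute value, mollifying and rescaling, we may assume that $\Phi\ge0$ and that $\Phi$ is supported in $B(0,1)$. Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$.

For $0<r<1$ and $z\in\mathbb R^N$, the functions $x\mapsto\zeta(x)\Phi(rx-z)$ are uniformly Lipschitz and supported in $B(0,2)$. They are therefore bounded in $H$, and scaling gives
$$
\|\zeta(\cdot/r)\,\Phi(\cdot-z)\|^2\le Cr^{N-2s}\qquad\text{uniformly in } z.
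$$
So we can fix $r_0<\frac12$ such that, for all $z$, the function $v=(1-\zeta(\cdot/r_0))\Phi(\cdot-z)$ satisfies $\|v\|^2<(S+\varepsilon)|v|_p^2$.

Let $\ell:[0,3]\to(0,1]$ be continuous, with $\ell=1$ on $[0,2]$ and $\ell(3)^{2s}|\Phi|_2^2\le\delta$. Define
$$
v_z(x)=\big(1-\zeta(x/r_0)\big)\,\Phi\Big(\frac{x-z}{\ell(|z|)}\Big),\qquad\gamma_0(z)=\frac{v_z}{|v_z|_p}.
$$
These functions are supported in $\{r_0\le|x|\le4\}$ and depend continuously on $z$. For $|z|\le2$, we have $\gamma_0(z)\in\Sigma$ by the choice of $r_0$. For $|z|\ge2$ the first factor equals $1$ on $B(z,1)$, so by scaling
$$\|\gamma_0(z)\|=\|\Phi\|,\qquad |\gamma_0(z)|_2^2=\ell(|z|)^{2s}|\Phi|_2^2 .$$
This gives the remaining assertions. ∎

## 5. Proof of the theorem

Let $\Lambda=1+8/r_0$. Choose $x_1\notin\overline\Omega$ with $|x_1-x_0|\le R_1$. Then $\Omega$ contains $\{2R_1\le|x-x_1|\le R_2-R_1\}$. After a translation and a dilation we may therefore assume
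$$
0\notin\overline\Omega,\qquad\{r_0\le|x|\le4\}\subset\Omega .
$$
By Lemma 1, we can cover $\overline\Omega$ by admissible balls $B_1,\dots,B_m$. Since $0\notin\overline\Omega$, we can take them so small that $x\cdot \nu_j\ge|x|/2$ on $B_j$ for some unit vector $\nu_j$. Take $\delta$ from Lemma 4, and then $\gamma_0$ from Lemma 5.

Fix a smooth function $g$ with $g=0$ on $[0,\delta]$, $g=1$ on $[2\delta,\infty)$ and $0\le g'\le2/\delta$. For $\tau\ge0$ and $u\in X$ with $u_+\ne0$, put
$$
G(u)=g\Big(\frac{|u|_2^2}{|u_+|_p^2}\Big),\qquad J_\tau(u)=\frac{\|u\|^2}{|u_+|_p^2}+\tau\,G(u).
$$
Both are unchanged when $u$ is multiplied by a positive constant. Let $\Gamma$ be the set of continuous maps $\gamma:D\to M$ that equal $\gamma_0$ on $\partial D$, and let
$$
T=\{\tau\ge0:\ \text{some }\gamma\in\Gamma\text{ satisfies }J_\tau\circ\gamma<S+\varepsilon\text{ on }D\}.
$$
Any $\gamma$ as in this definition takes its values in $\Sigma$.

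**Step 1. $T=[0,\tau_*)$ for some $\tau_*\in(0,\varepsilon]$.**

The set $T$ is an interval containing $0$. It is open in $[0,\infty)$, because $D$ is compact and $0\le G\le1$. It remains to show that every $\tau\in T$ is less than $\varepsilon$.

Let $\gamma$ correspond to $\tau\in T$, and define
$$
\beta(u)=\int\frac{x}{|x|}\,u_+^p\,dx .
$$
For $z\in\partial D$, the function $\gamma(z)$ is supported in $B(z,1)$, so $\beta(\gamma(z))\cdot z>0$. By Brouwer's theorem, $\beta(u)=0$ for some $u\in\gamma(D)$.

If $|u|_2^2\le2\delta$, Lemma 4 would give $\beta(u)\cdot \nu_j\ge\frac12(1-\eta)-\eta>0$ for some $j$. Hence $G(u)=1$, and $S+\tau\le J_\tau(u)<S+\varepsilon$.

**Step 2. Put $J=J_{\tau_*}$. There are $u_n\in\Sigma$ with $|u_n|_2^2\ge\delta$ and $\nabla J(u_n)\to0$ in $X$.**

Since $p>2$, Hölder's inequality shows that the gradient of $u\mapsto\int u_+^p$ is Lipschitz on bounded subsets of $X$. Hence $\nabla J$ is bounded and Lipschitz within a fixed small distance of $\Sigma$. So there is $h>0$ such that
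$$
J(u-t\nabla J(u))\le J(u)-\tfrac t2\|\nabla J(u)\|^2\qquad\text{for } u\in\Sigma,\ 0\le t\le h. \tag{5}
$$

Suppose the claim is false. Then there is $\kappa>0$ such that $\|\nabla J(u)\|\ge\kappa$ whenever $u\in\Sigma$ and $G(u)>0$. Let $\sigma=\min(\tau_*,h\kappa^2/2)$, and let $\gamma\in\Gamma$ correspond to $\tau_*-\sigma\in T$. For $z\in D$ and $u=\gamma(z)$, set
$$
v=u-h\,G(u)\nabla J(u),\qquad\tilde\gamma(z)=v/|v_+|_p .
$$
Since $G\circ\gamma=0$ on $\partial D$, we have $\tilde\gamma\in\Gamma$. By (5),
$$
J(\tilde\gamma(z))\le J(u)-\sigma G(u)=J_{\tau_*-\sigma}(u)<S+\varepsilon .
$$
Thus $\tau_*\in T$, contradicting Step 1.

**Step 3. The weak limit solves (2) with $\mu=0$.**

For $\varphi\in X$,
$$
\tfrac12\langle\nabla J(u_n),\varphi\rangle=\langle u_n,\varphi\rangle+\mu_n\int u_n\varphi-\lambda_n\int(u_n)_+^q\varphi ,
$$
where
$$
\mu_n=\tau_*\,g'(|u_n|_2^2)\in[0,2\varepsilon/\delta],\qquad\lambda_n=\|u_n\|^2+\mu_n|u_n|_2^2 .
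$$
Since $tg'(t)\le4$ for all $t\ge 0$, we have $S\le\lambda_n\le S+5\varepsilon\le2S$.

By (F2) we may pass to a subsequence along which $\mu_n\to\mu$, $\lambda_n\to\lambda$, and $u_n\to u$ weakly in $X$, strongly in $L^2$ and a.e. Then $|u|_2^2\ge\delta$, so $u\ne0$. The functions $(u_n)_+^q$ are bounded in $L^{p/q}$ and converge a.e., hence weakly, to $u_+^q$. So $u$ solves (2). Testing (2) with $u_-$ and using (1) gives $u\ge0$.

Suppose $\mu>0$. Then for large $n$ we have $g'(|u_n|_2^2)>0$, so $|u_n|_2^2\le2\delta$. By Lemma 4, one ball $B_j$ satisfies $\int_{\mathbb R^N\setminus B_j}(u_n)_+^p\le\eta$ for infinitely many $n$. By Fatou's lemma, $u$ satisfies the same bound. Proposition 3 then gives $u=0$, a contradiction. Hence $\mu=0$.

**Step 4. Positivity.**

This is the usual strong maximum principle; we include a proof. Let $0\le\varphi\in C_c^\infty(\Omega)$, $t>0$ and $v=t\varphi-u$. By (2) and (1),
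$$
0\le\langle u,v_+\rangle=t\langle\varphi,v_+\rangle-\|v_+\|^2+\langle v_-,v_+\rangle\le\frac{t^2}4\|\varphi\|^2-2\iint v_+(x)v_-(y)\,k(x,y)\,dx\,dy .
$$
As $t\to0$, we have $v_+/t\to\varphi\mathbf 1_{\{u=0\}}$ and $v_-\to u$ pointwise. Dividing by $t$ and using Fatou's lemma gives
$$
\iint\varphi(x)\mathbf 1_{\{u=0\}}(x)\,u(y)\,k(x,y)\,dx\,dy=0 .
$$
Since $u\neq0$ and $\varphi$ is arbitrary, $u>0$ a.e. in $\Omega$. A multiple of $u$ is therefore a weak solution of (P). ∎

**Remark.** Since $\mu=0$, we have $\lambda=\lim\|u_n\|^2\le S+\varepsilon$. As $|u|_p\le1$, the solution satisfies
$$\|u\|^2/|u|_p^2=\lambda|u|_p^{p-2}\le S+\varepsilon .$$
We may take $\varepsilon$ as small as we like, at the cost of enlarging $\Lambda$. So the proof also recovers the bound $\|u\|^2/|u|_p^2<2^{2s/N}S$ satisfied by the solution in [14].
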